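\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ech}{\operatorname{Ech}}
\newcommand{\Lim}{\operatorname{Lim}}
\newcommand{\id}{\mathrm{id}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Polynomial Deuber sets of higher rank]{Polynomial Deuber sets of higher rank and Rado's theorem in $\Z^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

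\begin{abstract}
Deuber's $(m,p,c)$-sets are partition regular, remain so inside any set which contains all of them, and account for every partition regular linear system in $\N$. Bergelson, Johnson and Moreira extended the first property to polynomial configurations in abelian groups. We extend their theorem from colorings of points to colorings of $r$-tuples. We also prove that the resulting polynomial configurations in $\Z^n$ have the second property, which is new already for $r=1$.

We then show that the linear configurations of this kind have the third property. This gives a necessary and sufficient condition for the partition regularity of linear systems with matrix coefficients, and solves a problem of Bergelson, Johnson and Moreira for all finitely generated commutative monoids.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to strengthen the polynomial Deuber theorem of V. Bergelson, J. H. Johnson and J. Moreira \cite{BJM}, and to determine exactly which linear configurations in $\Z^n$ are partition regular. We begin by recalling the picture in $\N=\{1,2,\dots\}$.

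The $(m,p,c)$-set with generators $s_0,\dots,s_m$ consists of the numbers $cs_j+\sum_{i<j}\lambda_is_i$, where $0\le j\le m$ and the $\lambda_i$ are integers with $|\lambda_i|\le p$.

\begin{theorem}[Deuber \cite{Deuber}]\label{thm_deuber}\leavevmode
\begin{enumerate}
\item Every finite coloring of $\N$ admits a monochromatic $(m,p,c)$-set for all $m,p,c\in\N$.
\item Given $m,p,c,q\in\N$, there are $M,P,C\in\N$ such that every $q$-coloring of an $(M,P,C)$-set in $\N$ admits a monochromatic $(m,p,c)$-set.
\item A homogeneous linear system is partition regular over $\N$ if and only if, for some $m,p,c$, it has a solution in every $(m,p,c)$-set in $\N$.
\end{enumerate}
\end{theorem}

Part (2) settled a conjecture of R. Rado, and part (3) is a form of Rado's theorem \cite{Rado}. The main polynomial result of \cite{BJM} extends part (1).\footnote{Statements of \cite{BJM} are numbered as in the arXiv version. Central sets and polynomial maps are recalled in Section \ref{sec_prelim}.}

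\begin{theorem}[{\cite[Theorem 3.5(2)]{BJM}}]\label{thm_bjm}
Let $G$ be a countably infinite abelian group and let $c$ be an endomorphism whose image has finite index. For $1\le j\le m$ let $F_j$ be a finite set of polynomial maps $G^{j-1}\to G$ vanishing at $0$. Then every central set contains
$$\{c(s_j)+f(s_1,\dots,s_{j-1}):1\le j\le m,\ f\in F_j\}$$
for some nonzero $s_1,\dots,s_m\in G$.
\end{theorem}

Part (2) of Theorem \ref{thm_deuber} is extended in \cite{BJM} only to configurations built from homomorphisms; the polynomial case is left open at the end of Section 5 there. As for part (3), that paper gives a sufficient condition for the partition regularity of equations whose coefficients are homomorphisms, and its Problem 7.5 asks for a necessary and sufficient one. We approach both questions through the following notion.

\begin{definition}\label{def_shape}
Let $G$ be an abelian group and $c$ an endomorphism of $G$. A map $E:G^m\to G^r$ is a \textbf{$c$-echelon map} with \textbf{pivots} $j_1<\dots<j_r$ if its coordinates are
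$$E_k({\bf s})=c(s_{j_k})+f_k(s_1,\dots,s_{j_k-1}),\qquad k=1,\dots,r,$$
where each $f_k$ is a polynomial map which vanishes whenever $s_t=0$ for all $t\notin\{j_1,\dots,j_r\}$.

A \textbf{shape of rank $r$} is a triple $(m,\cE,c)$, where $\cE$ is a finite set of $c$-echelon maps $G^m\to G^r$, not necessarily with the same pivots. A \textbf{set of this shape} is a set $\{E({\bf s}):E\in\cE\}\subset G^r$ with ${\bf s}\in(G\setminus\{0\})^m$.
\end{definition}

Shapes of rank one give precisely the configurations of Theorem \ref{thm_bjm}. Here is our first result in the case $G=\Z^n$; the general statements are in Section \ref{sec_statements}.

\begin{theorem}\label{thm_intro1}
Let $(m,\cE,c)$ be a shape of rank $r$ in $G=\Z^n$ with $\det c\ne0$.
\begin{enumerate}
\item If $A\subset G$ is central, then every finite coloring of $A^r$ admits a monochromatic set of shape $(m,\cE,c)$.
\item For every $q$ there is a shape $(M,\cH,C)$ of rank one, with $C$ a nonzero scalar, such that if $D\subset G\setminus\{0\}$ is a set of this shape, then every $q$-coloring of $D^r$ admits a monochromatic set of shape $(m,\cE,c)$.
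\end{enumerate}
\end{theorem}

For $r=1$, part (2) is the missing polynomial version of Theorem \ref{thm_deuber}(2).

\begin{example}
For every finite coloring of $\Z^2$ there are nonzero integers $x,y,z$ such that
$$(x,y),\quad(x,z),\quad(y,z),\quad(y+x^2,\,z+xy),\quad(x,\,z+xy^2)$$
have the same color. The vanishing condition in Definition \ref{def_shape} cannot be omitted: the parity of $\lfloor y/x^2\rfloor$ separates $(x,y)$ from $(x,y+x^2)$.
\end{example}

Our second result says that echelon maps explain all linear partition regularity in $\Z^n$. The \textbf{greedy basis} of a sequence of vectors is the subsequence of those terms which are not in the linear span of the preceding terms.

\begin{theorem}\label{thm_intro2}
Let $A_1,\dots,A_d$ be $k\times n$ integer matrices. The system
$$A_1x_1+\dots+A_dx_d=0$$
has a monochromatic solution in every finite coloring of $\Z^n\setminus\{0\}$ if and only if it has rational solutions $(v_{t,1},\dots,v_{t,d})$, $t=1,\dots,T$, such that the $d$ sequences $(v_{1,i},\dots,v_{T,i})$ have the same nonempty greedy basis $e_1,\dots,e_r$.

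The same holds for colorings of $\N^n$, with the added requirement that every row of the matrix with columns $e_1,\dots,e_r$ be nonzero and have positive first nonzero entry. Both conditions are decidable.
\end{theorem}

For $n=1$ the $d$ sequences must have the same first nonzero term. Grouping the indices $i$ by the position of that term, one recovers Rado's columns condition.

\begin{example}
Consider the triples $x_1=(a,b)$, $x_2=(b,c)$, $x_3=(a+b,c)$, which are the solutions of a linear system. Letting $(a,b,c)$ run through the three unit vectors gives the sequences $(e_1,e_2,0)$, $(0,e_1,e_2)$ and $(e_1,e_1,e_2)$, where $e_1,e_2$ is the standard basis. So the system is partition regular over $\N^2$, as one can also see from the Milliken--Taylor theorem.

It does not satisfy the columns condition of \cite[Definition 7.3]{BJM} with any nonsingular endomorphism. That would require a nonempty $I\subset\{1,2,3\}$ such that, for every $w$, putting $x_i=w$ for $i\in I$ and $x_i=0$ otherwise gives a solution. There is no such $I$.
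\end{example}

We now describe the closest earlier work. Byszewski and Krawczyk \cite{BK} characterized partition regularity over integral domains and over finitely generated modules over noetherian rings. Their coefficients lie in a commutative ring, which excludes general matrices. Robertson \cite{Rob} proved a Deuber theorem for Cartesian products of $(m,p,c)$-sets, and deduced partition regularity when each coordinate satisfies its own Rado system, that is, when the coordinates do not interact. Sufficient conditions for linear maps as coefficients appear in \cite{GT}, and stronger forms of the polynomial central sets theorem of \cite{BJM} in \cite{GLP}. For linear maps over a \emph{finite} field, the Ramsey property of echelon matrices is the Graham--Leeb--Rothschild theorem \cite{GLR}; see \cite{BLLM} for this formulation. Theorem \ref{thm_echelon} below is a polynomial version of it over an arbitrary abelian group.

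The paper is organized as follows. Section \ref{sec_prelim} collects background and Section \ref{sec_statements} states the general results. In Section \ref{sec_triangular} we prove a Hales--Jewett type lemma, from which we derive Theorem \ref{thm_echelon} in Section \ref{sec_echelon}. The extensions of Theorem \ref{thm_bjm} follow in Section \ref{sec_central}. Section \ref{sec_rado} treats systems of equations and discusses what remains open.

\section{Preliminaries}\label{sec_prelim}

\subsection{Polynomial maps}
We write $[m]=\{1,\dots,m\}$ and $\Delta_hf(x)=f(x+h)-f(x)$. A map $f$ between abelian groups is \textbf{polynomial of degree at most $d$} if $\Delta_{h_1}\cdots\Delta_{h_{d+1}}f=0$ for all $h_1,\dots,h_{d+1}$. Sums and compositions of polynomial maps between abelian groups are polynomial (see \cite{Leibman}). Polynomial maps $\Z^a\to\Z^n$ are given by integer-valued polynomials with rational coefficients.

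\begin{definition}
A \textbf{closed class} on an abelian group $G$ is a sequence $\cP=(\cP_a)_{a\ge0}$, where $\cP_a$ is an additive group of polynomial maps $G^a\to G$ vanishing at $0$ which contains the coordinate projections, such that $f(g_1,\dots,g_a)\in\cP_b$ whenever $f\in\cP_a$ and $g_1,\dots,g_a\in\cP_b$.
\end{definition}

Examples are the class of all polynomial maps vanishing at $0$, and the class of linear forms on $G=\Q$.

\subsection{IP-sets and central sets}
An \textbf{IP-set} in $G$ is a family $y_\alpha=\sum_{i\in\alpha}y_i$ indexed by the nonempty finite sets $\alpha\subset\N$; we allow repetitions among the $y_i$. A \textbf{sub-IP-set} is generated by $y_{\alpha_1},y_{\alpha_2},\dots$, where $\max\alpha_i<\min\alpha_{i+1}$. A set is \textbf{central} if it belongs to a minimal idempotent of $\beta G$. We refer to \cite{HS} for the algebra of $\beta G$.

If $G$ is infinite, minimal idempotents are nonprincipal. A subgroup of finite index belongs to every idempotent. If $\pi:H\to G$ is a surjective homomorphism, then every minimal idempotent $p\in\beta G$ is the image of a minimal idempotent of $\beta H$: take an idempotent in the compact semigroup of preimages of $p$, and a minimal idempotent below it.

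\subsection{Some results we use}
By Hindman's theorem \cite{Hindman}, a function on an IP-set with finitely many values is constant on a sub-IP-set. We also need the polynomial central sets theorem.

\begin{theorem}[{\cite[Theorem 3.8]{BJM}}]\label{thm_pcst}
Let $H$ be a countable abelian group, $A\subset H$ a central set, $F$ a finite set of polynomial maps $H\to H$ vanishing at $0$, and $(y_\alpha)$ an IP-set with distinct generators. There are an IP-set $(x_\beta)$ in $H$ and a sub-IP-set $(z_\beta)$ of $(y_\alpha)$ with $x_\beta+f(z_\beta)\in A$ for all $\beta$ and all $f\in F$.
\end{theorem}

Finally, suppose that every $q$-coloring of a set $X$ has a witness of some kind, and that being a witness depends on the colors of finitely many points. Since $[q]^X$ is compact, finitely many witnesses serve all colorings. We refer to this as \textbf{compactness}.

\section{Precise formulations of main results}\label{sec_statements}

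The first theorem reduces to Theorem \ref{thm_bjm} when $r=1$ and there is one color.

\begin{theorem}\label{thm_central}
Let $G$ be a countably infinite abelian group and let $(m,\cE,c)$ be a shape of rank $r$ such that $c(G)$ has finite index in $G$. If $A\subset G$ is central, then every finite coloring of $A^r$ admits a monochromatic set of shape $(m,\cE,c)$.
\end{theorem}

The next two statements hold in each of two settings. Either $G=\Z^n$ and a shape is called \textbf{admissible} when $\det c\neq0$, or $G$ is any nonzero abelian group and a shape is called admissible when $c=\id$.

\begin{theorem}\label{thm_finitistic}
Given $q\in\N$ and finitely many admissible shapes of rank $r$, there is an admissible shape $(M,\cH,C)$ of rank one, with $C$ scalar, which has the following property. If $D\subset G\setminus\{0\}$ is a set of shape $(M,\cH,C)$ and $D^r$ is $q$-colored, then one color class contains a set of each of the given shapes.
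\end{theorem}

Call $A\subset G\setminus\{0\}$ \textbf{rich} if it contains a set of every admissible shape of rank one. We obtain the polynomial form of Rado's conjecture.

\begin{corollary}
If $A$ is rich and $A^r$ is finitely colored, then one color class contains a set of every admissible shape of rank $r$. In particular, some cell of any finite partition of a rich set is rich.
\end{corollary}

\begin{proof}
Otherwise choose for each color class a shape which it misses, and apply Theorem \ref{thm_finitistic} to these shapes.
\end{proof}

Both theorems come from a statement about colorings of maps. Fix a nonzero abelian group $G$ and a closed class $\cP$. For $a\ge0$ and $0\le r\le m$, let $\Ech_a(m,r)$ be the set of maps $E:G^a\times G^m\to G^r$ of the form
$$E_k({\bf z},{\bf s})=s_{j_k}+f_k({\bf z},s_1,\dots,s_{j_k-1}),\qquad j_1<\dots<j_r,$$
where each $f_k$ is in $\cP$ and vanishes, for every ${\bf z}$, when all non-pivot variables $s_t$ are $0$. The coordinates of ${\bf z}$ are called \textbf{parameters}. The pivots are determined by $E$, since $s_{j_k}$ is the last variable on which $E_k$ depends.

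If $B\in\Ech_a(M,m)$ has pivots $i_1<\dots<i_m$, then $EB({\bf z},{\bf S}):=E({\bf z},B({\bf z},{\bf S}))$ belongs to $\Ech_a(M,r)$ and has pivots $i_{j_1}<\dots<i_{j_r}$. Indeed, the triangular form is clear, and the vanishing condition says that a map restricts to the identity on its pivot variables, which is preserved by composition.

\begin{theorem}\label{thm_echelon}
For every finite $\cE\subset\Ech_a(m,r)$ and $q\in\N$ there are $M$ and a finite set $\cB\subset\Ech_a(M,m)$ such that, for every $q$-coloring of $\Ech_a(M,r)$, the set $\cE B$ is monochromatic for some $B\in\cB$.
\end{theorem}

We turn to the converse. A \textbf{cone} in $\R^a$ is a Boolean combination of finitely many sets $\{\ell>0\}$, where the $\ell$ are linear forms with rational coefficients. Thus a cone may be described by equations, inequations and inequalities.

\begin{theorem}\label{thm_rado}
Let $\pi_1,\dots,\pi_d$ be $n\times a$ integer matrices and let $C\subset\R^a$ be a cone defined by $h$ linear forms. The following are equivalent.
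\begin{enumerate}
\item For every finite coloring of $\Z^n$ there is $x\in C\cap\Z^a$ such that $\pi_1x,\dots,\pi_dx$ have the same color.
\item There are $T\ge0$ and $v_1,\dots,v_T\in\Q^a$ such that the $d$ sequences $(\pi_iv_1,\dots,\pi_iv_T)$ have the same greedy basis, and $\sum_t\varepsilon^tv_t\in C$ for all small $\varepsilon>0$.
\item There are $v_1,\dots,v_T\in\R^a$ with the same two properties and with $T\le nd+h$.
\end{enumerate}
\end{theorem}

Condition (3) is a first-order statement about real numbers, so it is decidable by Tarski's theorem. Theorem \ref{thm_intro2} is the case where the $\pi_i$ are the projections of $(\R^n)^d$ and $C$ consists of the solutions with nonzero, respectively positive, components. For $n=1$, partition regular systems of inequalities were studied by Hindman and Leader \cite{HL}.

Now let the $\pi_i$ be the entries of a configuration as in Theorem \ref{thm_bjm}, with $G=\Z^n$ and all maps linear, and let $C=\{s_j\ne0\text{ for all }j\}$. Theorem \ref{thm_rado} then classifies the partition regular linear shapes in $\Z^n$ with no hypothesis at all on $c$. For polynomial shapes no decidable classification exists (Proposition \ref{prop_undecidable}).

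\section{Triangular maps}\label{sec_triangular}

The lemma proved in this section is a variant of the nilpotent polynomial van der Waerden and Hales--Jewett theorems \cite{BL03,JR}. We need a specific normalization of the base point, so we give a full proof. The method is PET induction, as in Bergelson and Leibman \cite{BL99,BL03}, combined with color focusing, as in Walters \cite{Walters}.

Fix $G$, $\cP$ and $m\geq1$. Let $\cT_a$ be the set of transformations of $G^m$, depending on ${\bf z}\in G^a$, of the form
$$s_t\mapsto s_t+g_t({\bf z},s_1,\dots,s_{t-1}),\qquad g_t\in\cP,\quad t\in[m].$$
This is a group under composition, and $\cT_a\subset\cT_{a+1}$. An \textbf{$a$-family} is an element $P=P(u)$ of $\cT_{a+1}$, with last parameter $u$, such that $P(0)=\id$.

Denote the parameters of $\cT_{a+N}$ by ${\bf z},u_1,\dots,u_N$, and put $u_\alpha=\sum_{i\in\alpha}u_i$. We call $\tau\in\cT_{a+N}$ \textbf{based} if it becomes the identity when all $u_i$ are set to $0$. Given an $a$-family $R$ and $\emptyset\ne\alpha\subset[N]$, we call $(\alpha,\tau)$ an \textbf{$R$-pair} if $\tau$ becomes $R(u_{\max\alpha})$ when all $u_i$ with $i\ne\max\alpha$ are set to $0$. In that case $\tau$ is based.

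\begin{lemma}\label{lem_hj}
Let $\cA$ be a finite set of $a$-families, $R$ an $a$-family and $q\in\N$. There is $N$ such that for every $q$-coloring $\chi$ of $\cT_{a+N}$ there is an $R$-pair $(\alpha,\tau)$ with
$$\chi\big(P(u_\alpha)\tau\big)=\chi(\tau)\qquad\text{for all }P\in\cA.$$
\end{lemma}

We first set up the induction. Write $s_0=u$ and let $g({\bf z},s_0,\dots,s_m)$ be a nonzero polynomial map. Let $\partial_t$ be the difference operator in $s_t$, each application of which introduces its increment as a new variable. The \textbf{multidegree} of $g$ is the lexicographically largest $(d_m,\dots,d_0)$ such that $\partial_0^{d_0}\cdots\partial_m^{d_m}g\ne0$. We call this nonzero function the \textbf{leading term} of $g$. The zero map is given a multidegree smaller than all others.

\begin{lemma}\label{lem_degree}
A substitution $\theta:s_t\mapsto s_t+h_t({\bf z},s_0,\dots,s_{t-1})$, $0\le t\le m$, with polynomial $h_t$, changes neither the multidegree nor the leading term of $g$.
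\end{lemma}

\begin{proof}
By maximality, $g^{(t)}=\partial_t^{d_t}\cdots\partial_m^{d_m}g$ does not depend on $s_t,\dots,s_m$. On functions which do not depend on $s_{t+1},\dots,s_m$, the operator $\partial_t$ commutes with $\theta$. By downward induction on $t$ we get $\partial_t^{d_t}\cdots\partial_m^{d_m}(g\circ\theta)=g^{(t)}\circ\theta$. This function is annihilated by $\partial_t$, and for $t=0$ it equals $g^{(0)}$.
\end{proof}

For a family $P\ne\id$, let $t$ be the first index with $g_t\ne0$. The \textbf{weight} of $P$ is the pair formed by $m-t$ and the multidegree of $g_t$. Weights are well ordered lexicographically. The \textbf{type} of $P$ is its weight together with the leading term of $g_t$.

For a finite set $\cA$ of families, let $\nu_\cA(w)$ be the number of types of weight $w$ which occur in $\cA\setminus\{\id\}$. Write $\cA'\prec\cA$ if $\nu_{\cA'}(w)<\nu_\cA(w)$ at the largest $w$ where these numbers differ. This relation is well founded.

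\begin{lemma}\label{lem_pet}
Let $\cA$ be a finite set of $a$-families different from $\id$, and let $P_1\in\cA$ have the least weight. If $\cA'$ is a finite set of $(a+N)$-families of the form
\begin{equation}\label{eq_Q}
Q_{P,\alpha,\tau}(u)=\tau^{-1}P(u_\alpha)^{-1}P(u_\alpha+u)P_1(u)^{-1}\tau,
\end{equation}
with $P\in\cA$, $\alpha\subset[N]$ and $\tau\in\cT_{a+N}$, then $\cA'\prec\cA$.
\end{lemma}

\begin{proof}
Here $u_1,\dots,u_N$ are parameters. Put $b=u_\alpha$ and $P^*(u)=\tau^{-1}P(b)^{-1}P(b+u)\tau$. Let $t$ be the first coordinate moved by $P$, and let $g=g_t$. Then $P^*$ fixes the earlier coordinates and adds
$$g(b+u,\tau{\bf s})-g(b,\tau{\bf s})$$
to $s_t$. By Lemma \ref{lem_degree}, the first term has the same multidegree and leading term as $g$.

Since $g(0,{\bf s})=0$, the map $g(b,{\bf s})$ is obtained by putting $u=0$ in $g(u+b,{\bf s})-g(u,{\bf s})$. By Lemma \ref{lem_degree} it has smaller multidegree than $g$, and hence so does $g(b,\tau{\bf s})$. Thus $P^*$ has the same type as $P$. Likewise $P_1^*=\tau^{-1}P_1\tau$ has the same type as $P_1$.

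Now $Q=Q_{P,\alpha,\tau}$ equals $P^*(P_1^*)^{-1}$. It fixes the coordinates before $t$, and its increment in coordinate $t$ is that of $P^*$ minus that of $P_1^*$. There are three cases.
\begin{itemize}
\item If $P$ has larger weight than $P_1$, then $Q$ has the type of $P$.
\item If the weights agree but the types differ, then $Q$ has the same weight, and its leading term is the difference of the two leading terms.
\item If the types agree, then $Q$ is the identity or has smaller weight.
\end{itemize}
So $\nu$ drops at the weight of $P_1$ and does not grow at larger weights.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_hj}]
We use induction along $\prec$, for all $a,R,q$ at once. We may assume $\id\notin\cA$. If $\cA=\emptyset$, take $N=1$, $\alpha=\{1\}$ and $\tau=R(u_1)$. Otherwise let $P_1\in\cA$ have the least weight. We prove the following claim by induction on $k\geq0$.

\smallskip\noindent
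\textit{There is $N$ such that for every $q$-coloring of $\cT_{a+N}$, either the conclusion of the lemma holds, or there are a based $\tau$ and $R$-pairs $(\alpha_1,\tau),\dots,(\alpha_k,\tau)$ such that $\{\tau\}$ and the $k$ sets $\{P(u_{\alpha_i})\tau:P\in\cA\}$ are monochromatic, in $k+1$ different colors.}
\smallskip

For $k=q$ the second alternative is impossible, so the claim implies the lemma. For $k=0$ take $N=0$ and $\tau=\id$.

Suppose that $N$ works for $k$. By compactness, in both alternatives $\tau$ can be taken from a fixed finite set $Z$. Let
$$Y=\{P(u_\alpha)\tau:P\in\cA,\ \alpha\subset[N],\ \tau\in Z\};$$
this contains $Z$, since $\alpha$ may be empty. Let $\cA'$ consist of the families \eqref{eq_Q} with $\tau\in Z$. By Lemma \ref{lem_pet} we may apply the outer induction hypothesis to $\cA'$, with $a+N$ parameters, the family $P_1R$ and $q^{|Y|}$ colors. Let $N'$ be the resulting number. We show that $N+N'$ works for $k+1$.

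Let $\chi$ be a $q$-coloring of $\cT_{a+N+N'}$, and give $\rho$ the color $(\chi(y\rho))_{y\in Y}$. We obtain a nonempty $\beta\subset\{N+1,\dots,N+N'\}$ and an element $\rho$ with
\begin{equation}\label{eq_absorb}
\chi\big(yQ(u_\beta)\rho\big)=\chi(y\rho)\qquad(y\in Y,\ Q\in\cA').
\end{equation}
Moreover, with $j=\max\beta$, the element $\rho$ becomes $P_1(u_j)R(u_j)$ when the $u_i$ with $i>N$, $i\ne j$ are set to $0$. In particular it becomes the identity when $u_j$ is set to $0$ as well.

Apply the claim for $k$ to the coloring $\tau\mapsto\chi(\tau\rho)$ of $\cT_{a+N}$. If the first alternative holds with $(\alpha,\tau)$, then $(\alpha,\tau\rho)$ is an $R$-pair as required for $\chi$. Otherwise we get $\tau\in Z$ and $\alpha_1,\dots,\alpha_k$. Put
$$\alpha_{k+1}=\emptyset,\qquad\tau'=P_1(u_\beta)^{-1}\tau\rho.$$
Since $\tau$ is based, $\tau'$ becomes $R(u_j)$ when all $u_i$ with $i\ne j$ are set to $0$. Hence each $(\alpha_i\cup\beta,\tau')$ is an $R$-pair. For $P\in\cA$ and $i\le k+1$ we have
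$$P(u_{\alpha_i\cup\beta})\tau'=P(u_{\alpha_i})\tau\;Q_{P,\alpha_i,\tau}(u_\beta)\,\rho,$$
which by \eqref{eq_absorb} has the color of $P(u_{\alpha_i})\tau\rho$. So the $k+1$ sets $\{P(u_{\alpha_i\cup\beta})\tau':P\in\cA\}$ are monochromatic, in different colors. If $\chi(\tau')$ is one of these colors, the first alternative holds. If not, the second holds for $k+1$.
\end{proof}

\section{Proof of Theorem \ref{thm_echelon}}\label{sec_echelon}

The scheme of the proof is modeled on the classical proofs of the theorems of Graham--Rothschild and Graham--Leeb--Rothschild \cite{GR,GLR,Spencer}, with Lemma \ref{lem_hj} in place of the Hales--Jewett theorem. By compactness, the finiteness of $\cB$ in the statements below is automatic.

Suppose that $r\geq1$ and that $1$ is not a pivot of $E\in\Ech_a(m,r)$. Putting $s_1=0$ gives a map $E^0\in\Ech_a(m-1,r)$ of the variables $s_2,\dots,s_m$. We write $\overline E$ for the same map regarded as an element of $\Ech_a(m,r)$. The first step is to make the color insensitive to the first variable.

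\begin{lemma}\label{lem_insensitive}
Let $\cE\subset\Ech_a(m,r)$ be a finite set of maps none of which has $1$ as a pivot. For every $q$ there are $M$ and a finite $\cB\subset\Ech_a(M,m)$ such that for every $q$-coloring $\chi$ of $\Ech_a(M,r)$, some $B\in\cB$ satisfies $\chi(EB)=\chi(\overline EB)$ for all $E\in\cE$.
\end{lemma}

\begin{proof}
Call the first variable $u$ and the remaining ones ${\bf s}\in G^{m-1}$. For $E\in\cE$, define ${\bf s}'=P_E(u){\bf s}$ recursively. Put $s'_t=s_t$ if $t$ is not a pivot, and
$$s'_{j_k}=s_{j_k}+f_k\big({\bf z},u,(s_t)_{t<j_k}\big)-f_k\big({\bf z},0,(s'_t)_{t<j_k}\big).$$
Then $P_E$ is an $a$-family of transformations of $G^{m-1}$, and $E({\bf z},u,{\bf s})=E^0({\bf z},P_E(u){\bf s})$.

Apply Lemma \ref{lem_hj} to these families, with $R=\id$ and $q^{|\cE|}$ colors. Let $M=N+m-1$, the variables being $u_1,\dots,u_N,{\bf s}$ in this order. A based $\tau\in\cT_{a+N}$ is an element of $\Ech_a(M,m-1)$ whose pivot variables are ${\bf s}$. Give it the color $(\chi(E^0\tau))_{E\in\cE}$, and color the rest of $\cT_{a+N}$ arbitrarily.

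Let $(\alpha,\tau)$ be the resulting $\id$-pair and put $B=(u_\alpha,\tau{\bf s})$. By the definition of an $\id$-pair, $B$ belongs to $\Ech_a(M,m)$, with pivot variables $u_{\max\alpha}$ and ${\bf s}$. Both $\tau$ and $P_E(u_\alpha)\tau$ are based, so $EB=E^0P_E(u_\alpha)\tau$ and $\overline EB=E^0\tau$ have the same color.
\end{proof}

\begin{lemma}\label{lem_first}
Let $r\ge1$ and assume Theorem \ref{thm_echelon} in rank $r-1$, for all $a$. For every finite $\cE\subset\Ech_a(m,r)$ and every $q$ there are $M$ and a finite $\cB\subset\Ech_a(M,m)$ such that for every $q$-coloring $\chi$ of $\Ech_a(M,r)$ there is $B\in\cB$ for which $\chi(EB)$, $E\in\cE$, depends only on the first pivot of $E$.
\end{lemma}

\begin{proof}
We use induction on $m$. If $m=r$, the only echelon map is the identity. Let $m>r$ and write $\cE=\cE'\cup\cE''$, where $\cE'$ consists of the maps whose first pivot is $1$. We construct three finite sets of maps.

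First, the induction hypothesis for $\{E^0:E\in\cE''\}$ gives $m_1$ and $\cB_0\subset\Ech_a(m_1-1,m-1)$. Let $\cB_1\subset\Ech_a(m_1,m)$ consist of the maps $(s_1,B_0({\bf z},s_2,\dots,s_{m_1}))$ with $B_0\in\cB_0$.

Second, an echelon map with first pivot $1$ has first coordinate $s_1$. Its other coordinates form an arbitrary echelon map of one lower rank, in which $s_1$ is an additional parameter. This correspondence respects composition. So Theorem \ref{thm_echelon} in rank $r-1$, with $a+1$ parameters, gives $m_2$ and a finite set $\cB_2\subset\Ech_a(m_2,m_1)$ of maps with first pivot $1$ such that every $q$-coloring of $\Ech_a(m_2,r)$ is constant on $\cE'\cB_1B_2$ for some $B_2\in\cB_2$.

Third, Lemma \ref{lem_insensitive} applied to $\cE''\cB_1\cB_2$ gives $M$ and $\cB_3\subset\Ech_a(M,m_2)$.

Given $\chi$, we make our choices in the opposite order. Choose $B_3\in\cB_3$ by Lemma \ref{lem_insensitive}. Then choose $B_2\in\cB_2$ so that $\cE'\cB_1B_2B_3$ is monochromatic. Let $B_2'\in\Ech_a(m_2,m_1-1)$ be obtained from $B_2$ by putting $s_1=0$ and deleting the first coordinate. Choose $B_0\in\cB_0$ for the coloring $F\mapsto\chi(FB_2'B_3)$ of $\Ech_a(m_1-1,r)$, and let $B_1\in\cB_1$ correspond to it.

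Put $B=B_1B_2B_3$. The set $\cE'B$ is monochromatic. For $E\in\cE''$ we have $\overline{EB_1B_2}=E^0B_0B_2'$. Hence $\chi(EB)=\chi(E^0B_0B_2'B_3)$, which depends only on the first pivot of $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_echelon}]
We use induction on $r$. For $r=0$ there is only one map to color. Let $r\ge1$. For each $m$-element set $I\subset[qm]$, let $\Pi_I\in\Ech_a(qm,m)$ be the projection onto the coordinates in $I$. Apply Lemma \ref{lem_first} to the set of all $E\Pi_I$ with $E\in\cE$.

Given $\chi$, we obtain $B$ and a $q$-coloring of $[qm]$ such that $\chi(E\Pi_IB)$ is the color of the first pivot of $E\Pi_I$. This pivot lies in $I$. Choosing $I$ monochromatic, we see that $\cE\Pi_IB$ is monochromatic.
\end{proof}

\section{Proofs of Theorems \ref{thm_central} and \ref{thm_finitistic}}\label{sec_central}

In both proofs we use Theorem \ref{thm_echelon} with $a=0$. Note that each coordinate of an echelon map is an echelon map of rank one.

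\begin{proof}[Proof of Theorem \ref{thm_finitistic}]
Let $G=\Z^n$, and let the given shapes be $(m,\cE_l,c_l)$; by adding unused variables we may assume that they have the same $m$. Extend all maps to $\Q^n$ and let $\cP$ be the class of rational polynomial maps vanishing at $0$. The maps
$$\tilde E({\bf y})=E(c_l^{-1}y_1,\dots,c_l^{-1}y_m),\qquad E\in\cE_l,$$
for all $l$, form a finite set $\tilde\cE\subset\Ech_0(m,r)$. Let $M$ and $\cB$ be given by Theorem \ref{thm_echelon}.

Choose $C\in\N$ so divisible that $F(C{\bf S})$ and $c_l^{-1}B_t(C{\bf S})$ are integral for all integral ${\bf S}$, all $F\in\cB\cup\tilde\cE\cB$, all $B\in\cB$ and all $l,t$. This is possible because these polynomials have no constant term. Let $\cH$ be the set of coordinates of the maps ${\bf S}\mapsto F(C{\bf S})$ with $F\in\cB\cup\tilde\cE\cB$. Then $(M,\cH,C)$ is an admissible shape of rank one.

Let $D\subset G\setminus\{0\}$ be the set of this shape generated by ${\bf S}$, and let $D^r$ be $q$-colored. Give $F\in\tilde\cE\cB$ the color of $F(C{\bf S})\in D^r$, and color the other maps arbitrarily. Choose $B\in\cB$ with $\tilde\cE B$ monochromatic. The vectors $s_t^{(l)}=c_l^{-1}B_t(C{\bf S})$ are integral, and they are nonzero because $B_t(C{\bf S})\in D$. They generate the required set of the $l$-th shape.

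In the second setting the same argument works in $G$ itself, with $C=1$.
\end{proof}

In a general group $c$ cannot be inverted, so we first pass to a free cover.

\begin{proof}[Proof of Theorem \ref{thm_central}]
Let $H$ be the free abelian group with basis $b_1,b_2,\dots$, let $\pi:H\to G$ be a surjective homomorphism, and put $H_\Q=H\otimes\Q$. The subgroup $K=\pi^{-1}(c(G))$ is free and has finite index. Hence there is a homomorphism $\sigma:K\to H$ with $c\pi\sigma=\pi$ on $K$, and it extends linearly to $H_\Q$.

Let $f:G^j\to G$ be one of the polynomial maps $f_k$ occurring in $\cE$. In the integer coordinates of $y\in H^j$ we have the Newton expansion $f(\pi y)=\sum_\mu\binom y\mu\gamma_\mu$. Here $\gamma_\mu\in G$, and $\mu$ runs over finitely supported multi-indices of bounded total degree. Replace each $\gamma_\mu$ by a preimage in $H$, choosing $0$ when $\gamma_\mu=0$. This defines a polynomial map $\tilde f:H_\Q^j\to H_\Q$ with $\tilde f(H^j)\subset H$ and $\pi\tilde f=f\pi$ on $H^j$. If $f$ vanishes when certain variables are $0$, then so does $\tilde f$.

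Let $\cP$ be the smallest closed class on $H_\Q$ containing $\sigma$ and the maps $\tilde f$. We claim:
\begin{equation}\label{eq_tame}
\text{if }g\in\cP_j,\text{ then every IP-set in }H^j\text{ has a sub-IP-set which }g\text{ maps into }K.
\end{equation}
We use induction on the length of an expression for $g$ in terms of the variables, $\pm$, $\sigma$ and the $\tilde f$. Since $\sigma(K)\subset H$ and the $\tilde f$ preserve $H$, the induction hypothesis gives a sub-IP-set on which $g$ takes values in $H$. By Hindman's theorem there is a further one, $(y_\alpha)$, on which $g$ is congruent to a constant $\kappa$ modulo $K$. If $g$ has degree at most $d$, then
$$0=\Delta_{y_1}\cdots\Delta_{y_{d+1}}g(0)\equiv\pm\kappa\pmod K.$$
This proves \eqref{eq_tame}.

For $E\in\cE$ put $\tilde E_k({\bf y})=y_{j_k}+\tilde f_k(\sigma y_1,\dots,\sigma y_{j_k-1})$. These maps form a finite set $\tilde\cE\subset\Ech_0(m,r)$. If ${\bf y}\in K^m$ and $s_t=\pi\sigma y_t$, then
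\begin{equation}\label{eq_descend}
c(s_t)=\pi y_t\qquad\text{and}\qquad E({\bf s})=\pi\tilde E({\bf y}).
\end{equation}
Let $M$ and $\cB$ be given by Theorem \ref{thm_echelon} for $\tilde\cE$ and the given number of colors. Let $\cH$ be the set of coordinates of the maps in $\cB\cup\tilde\cE\cB$. Each has the form $S_i+g(S_1,\dots,S_{i-1})$ with $g\in\cP_{i-1}$. By Section \ref{sec_prelim}, the set $A'=K\cap\pi^{-1}(A\setminus\{0\})$ is central in $H$.

Following the proof of Theorem \ref{thm_bjm} in \cite{BJM}, we construct for $i=0,\dots,M$ an IP-set $({\bf S}_\alpha)$ in $H^i$ on which every member of $\cH$ with pivot at most $i$ takes values in $A'$. The case $i=0$ is vacuous. Suppose this is done for $i-1$. By \eqref{eq_tame} we may assume that $g({\bf S}_\alpha)\in H$ for all $\alpha$ and for each of the finitely many $g$ belonging to the pivot $i$. For $y=\sum_ly_lb_l\in H$ define
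$$g^\flat(y)=\sum_{I\neq\emptyset}\Big(\prod_{l\in I}y_l\Big)\Big(\prod_{l\in I}\Delta_{{\bf S}_{\{l\}}}\Big)g(0),$$
where $I$ runs over finite subsets of $\N$. Only sets $I$ of bounded size contribute. So $g^\flat:H\to H$ is polynomial, $g^\flat(0)=0$ and $g^\flat(b_\alpha)=g({\bf S}_\alpha)$. Theorem \ref{thm_pcst}, applied to $A'$, the maps $g^\flat$ and the IP-set $(b_\alpha)$, gives an IP-set $(x_\beta)$ and a sub-IP-set $({\bf S}'_\beta)$ of $({\bf S}_\alpha)$ with $x_\beta+g({\bf S}'_\beta)\in A'$. The IP-set $({\bf S}'_\beta,x_\beta)$ completes the step.

We thus have ${\bf S}\in H^M$ at which all members of $\cH$ take values in $A'$. Give $F\in\tilde\cE\cB$ the color of $\pi F({\bf S})\in A^r$, and choose $B\in\cB$ with $\tilde\cE B$ monochromatic. Put ${\bf y}=B({\bf S})\in(A')^m$ and $s_t=\pi\sigma y_t$. By \eqref{eq_descend}, each $s_t$ is nonzero and $\{E({\bf s}):E\in\cE\}$ is a monochromatic subset of $A^r$.
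\end{proof}

\section{Applications to systems of equations}\label{sec_rado}

We now prove Theorem \ref{thm_rado}. Membership in $C$ depends only on the signs of the $h$ defining forms $\ell$. For small $\varepsilon>0$, the sign of $\ell(\sum_t\varepsilon^tv_t)$ is that of the first nonzero number among $\ell(v_1),\dots,\ell(v_T)$, and is $0$ if there is none.

\begin{proof}[Proof that (2) implies (1)]
Let $e_1,\dots,e_r$ be the common greedy basis. If $r=0$, all $\pi_iv_t$ vanish and the assertion is clear. Otherwise write $\pi_iv_t=\sum_k\lambda^{(i)}_{kt}e_k$. By the definition of the greedy basis, the $r\times T$ matrix $\lambda^{(i)}$ is in reduced row echelon form. So, if variables and coordinates are listed in reverse order, it defines $E^{(i)}\in\Ech_0(T,r)$ for the class of linear forms on $\Q$.

Let $M$ and $\cB$ be given by Theorem \ref{thm_echelon} for these maps. Put ${\bf S}=(L,L^2,\dots,L^M)$, where $L$ is a large and highly divisible integer. For $B\in\cB$ write $B({\bf S})=(s_T,\dots,s_1)$ and $x_B=\sum_ts_tv_t$. The $s_t$ are positive and $s_{t+1}/s_t\to0$ as $L\to\infty$. Hence, for suitable $L$, all $x_B$ lie in $C\cap\Z^a$.

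The vector $\pi_ix_B$ is the combination of $e_r,\dots,e_1$ with coefficients $E^{(i)}B({\bf S})$, so it is determined by the map $E^{(i)}B$. Give this map the color of $\pi_ix_B$. Theorem \ref{thm_echelon} provides $B$ for which these $d$ colors agree.
\end{proof}

For the converse we need a substitute for the leading digit used in Rado's proof. It must be linear, and it must make sense at scales much smaller than the number being read. We obtain it from characters; these were used to obstruct inhomogeneous equations by Straus \cite{Straus} and by Leader and Russell \cite{LR}.

\begin{proof}[Proof that (1) implies (3)]
Let $X=C\cap\Z^a$. For each finite coloring of $\Z^n$, consider the set of $x\in X$ for which $\pi_1x,\dots,\pi_dx$ have the same color. By (1) these sets have the finite intersection property, so they all belong to some ultrafilter $p$ on $X$. The image $p'$ of $p$ under $\pi_i$ does not depend on $i$. Functions on $X$ which agree on a member of $p$ will be identified.

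\smallskip\noindent\textit{A linear limit.}
Let $b\R$ be the compact group of all homomorphisms $\R\to\R/\Z$, continuous or not, with the topology of pointwise convergence. It is a real vector space under $(\lambda\kappa)(\xi)=\kappa(\lambda\xi)$, and multiplication by each fixed $\lambda$ is continuous. The map $\iota:\R\to b\R$ given by $\iota(y)(\xi)=y\xi\bmod1$ is linear, injective and continuous. Choose a linear map $\theta:b\R\to\R$, not necessarily continuous, with $\theta\iota=\id$. For any function $y:X\to\R$ define
$$\Lim y=\theta\Big(\lim_{x\to p}\iota(y(x))\Big).$$
This functional is linear and agrees with the limit along $p$ whenever that limit is finite. Moreover,
\begin{equation}\label{eq_invariant}
\Lim(F\circ\pi_i)\text{ does not depend on }i,\text{ for every }F:\Z^n\to\R,
\end{equation}
since it can be computed from $p'$. We apply $\Lim$ to vectors coordinatewise.

\smallskip\noindent\textit{Canonical scales.}
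For a nonzero function $y$ put $k_y=\lfloor\log_2|y|\rfloor$, and define its \textbf{scale} by
$$\sigma_y=2^{\,k_y-\Lim k_y}.$$
Then $y/\sigma_y$ has a finite nonzero limit along $p$. If $y/y'$ has a finite nonzero limit, then $k_y-k_{y'}$ is bounded, and hence constant, on a member of $p$. By linearity $\sigma_y=\sigma_{y'}$. So any two scales are either equal or have ratio tending to $0$ or $\infty$.

\smallskip\noindent\textit{The flag.}
We define orthonormal vectors $f_1,\dots,f_r\in\R^n$ recursively. Let $w^\perp$ be the component of $w\in\Z^n$ orthogonal to $f_1,\dots,f_{k-1}$. If $w^\perp=0$ on a member of $p'$, we stop. Otherwise let $f_k$ be the limit of $w^\perp/|w^\perp|$ along $p'$. Put $\xi_k(w)=\langle w,f_k\rangle$. On a member of $p'$ we have $w=\sum_k\xi_k(w)f_k$ with all $\xi_k(w)\ne0$, and $\xi_{k+1}/\xi_k\to0$ along $p'$.

\smallskip\noindent\textit{The vectors $v_t$.}
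List the distinct scales of the functions $\xi_k\circ\pi_i$, and of those defining forms $\ell$ which are nonzero along $p$, as $\sigma_1,\dots,\sigma_T$ with $\sigma_{t+1}/\sigma_t\to0$. Then $T\le nd+h$. Define
$$v_t=\Lim\frac{x}{\sigma_t(x)}\in\R^a.$$

By linearity $\ell(v_t)=\Lim(\ell/\sigma_t)$. If $\ell$ vanishes along $p$, this is always $0$. Otherwise it is $0$ for the scales preceding $\sigma_\ell$, and at $\sigma_t=\sigma_\ell$ it has the sign which $\ell$ has along $p$. Hence $\sum_t\varepsilon^tv_t\in C$ for small $\varepsilon>0$.

Let $t(i,k)$ be the index of the scale of $\xi_k\circ\pi_i$. It increases strictly with $k$. In the expansion
$$\pi_iv_t=\sum_k\Lim\Big(\frac{\xi_k\circ\pi_i}{\sigma_t}\Big)f_k,$$
the coefficient of $f_k$ is zero for $t<t(i,k)$ and nonzero for $t=t(i,k)$. Therefore the greedy basis of $(\pi_iv_t)_t$ is $(\pi_iv_{t(i,k)})_{k\le r}$.

It remains to see that this basis does not depend on $i$. By \eqref{eq_invariant}, the number $\eta_k=\Lim\lfloor\log_2|\xi_k\circ\pi_i|\rfloor$ does not depend on $i$. So $\pi_iv_{t(i,k)}=\Lim(F_k\circ\pi_i)$, where
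$$F_k(w)=2^{\,\eta_k-\lfloor\log_2|\xi_k(w)|\rfloor}\,w$$
(and $F_k(w)=0$ if $\xi_k(w)=0$). Applying \eqref{eq_invariant} once more finishes the proof.
\end{proof}

\begin{proof}[Proof that (3) implies (2)]
Let $U\subset\R$ be the rational span of the coordinates of the $v_t$; we may assume $U\neq0$. Choose a basis $\phi_1,\dots,\phi_J$ of the space of $\Q$-linear maps $U\to\Q$, with $\phi_1$ close to the inclusion of $U$ in $\R$. Applied coordinatewise, the $\phi_j$ commute with rational linear maps, and each vector with coordinates in $U$ is a real combination of its images under the $\phi_j$. We show that (2) holds for the sequence obtained by replacing each $v_t$ with the block $\phi_1v_t,\dots,\phi_Jv_t$.

If $\ell(v_t)=0$, then $\ell$ vanishes on the whole block. If not, then $\ell(\phi_1v_t)$ has the sign of $\ell(v_t)$. So the condition on $C$ is preserved.

Let $e_1,\dots,e_r$ be the common greedy basis, and let $W_k$ be the rational span of the vectors $\phi_je_l$ with $l\le k$. A term $\pi_iv_t$ which is not selected in the greedy basis lies in the real span of the terms $e_1,\dots,e_k$ selected before it. Every rational form vanishing on $W_k$ then vanishes on $\pi_iv_t$, and hence on each $\phi_j\pi_iv_t$. So the whole block lies in $W_k$ and contributes nothing new. Consequently, for every $i$, the new greedy basis is that of the sequence $\phi_1e_1,\dots,\phi_Je_1,\dots,\phi_1e_r,\dots,\phi_Je_r$.
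\end{proof}

We can now answer Problem 7.5 of \cite{BJM} for a finitely generated commutative monoid $G$. Let $A(x_1,\dots,x_d)=\sum_iA_i(x_i)$ be a homomorphism $G^d\to G^k$ with $A(0)=0$. Call $g\in G$ \textbf{torsion} if $lg=0$ for some $l\in\N$. The torsion elements form a finite group, because the group of invertible elements is finitely generated.

Let $G'$ be the set of $g\in G$ for which every $A_i(g)$ is invertible. A sum lies in $G'$ only if its summands do, so $G'$ is generated by those generators $g_1,\dots,g_n$ of $G$ which belong to it. Put $\phi(y)=\sum_jy_jg_j$ for $y\in\Z_{\ge0}^n$. The equation $\sum_{i,j}y_{ij}A_i(g_j)=0$ defines a subgroup $\Lambda\subset(\Z^n)^d$. The element $\phi(y)$ is torsion if and only if $y$ involves only invertible generators and lies in the rational span of the relations among them. Hence
$$\{(y_1,\dots,y_d)\in(\Z_{\ge0}^n)^d\cap\Q\Lambda:\text{ no }\phi(y_i)\text{ is torsion}\}$$
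is the set of integer points of a cone $C_A$.

\begin{corollary}\label{cor_monoid}
The equation $A(x_1,\dots,x_d)=0$ has a monochromatic solution in every finite coloring of $G\setminus\{0\}$ if and only if one of the following holds.
\begin{enumerate}
\item $A(g,\dots,g)=0$ for some torsion element $g\ne0$.
\item The cone $C_A$, with the $d$ projections of $(\R^n)^d$, satisfies condition (2) of Theorem \ref{thm_rado}.
\end{enumerate}
\end{corollary}

\begin{proof}
The first condition is clearly sufficient. If the second holds, choose $l\in\N$ with $l(\Q\Lambda\cap\Z^{nd})\subset\Lambda$, and apply Theorem \ref{thm_rado} to the coloring which gives $y$ the color of $\phi(ly)$.

Suppose that neither holds. Theorem \ref{thm_rado} gives a coloring $\chi$ of $\Z^n$ under which no integer point of $C_A$ is monochromatic. Color $g\in G$ by the set of $i$ for which $A_i(g)$ is invertible. Refine this by giving each torsion element a color of its own, and by recording, for every other $g\in G'$, the $\chi$-color of a chosen preimage under $\phi$. In any solution each $A_i(x_i)$ is invertible, so a monochromatic solution lies in $G'$. It is then either a constant torsion solution or the image of a monochromatic integer point of $C_A$. Both are excluded.
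\end{proof}

The classification of linear shapes cannot be extended to polynomial shapes with arbitrary $c$.

\begin{proposition}\label{prop_undecidable}
No algorithm decides, given $n$ and a shape of rank one in $\Z^n$, whether every finite coloring of $\Z^n$ admits a monochromatic set of that shape.
\end{proposition}

\begin{proof}
Let $Q\in\Z[y_1,\dots,y_k]$ and write points of $\Z^{1+k}$ as $(x,y)$. Put $c(x,y)=(x,0)$, and let $f(x,y)$ have second coordinate $(x^2+|y|^2)Q(y)$ and all other coordinates $0$. Consider the sets $\{c(s_1),\,c(s_2)+f(s_1)\}$ with $s_1,s_2\ne0$.

If $Q(y)=0$ for some $y\in\Z^k$, then $s_1=s_2=(1,y)$ gives a single point. If $Q$ has no integer zero, color points according to whether their second coordinate vanishes; no such set is monochromatic. The claim now follows from the unsolvability of Hilbert's tenth problem \cite{Mat}.
\end{proof}

We have not solved Problem 7.5 of \cite{BJM} for semigroups which are not finitely generated, and we close with two observations about that case.

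First, the criterion of Theorem \ref{thm_intro2} fails in infinite rank. The equation $x_1-x_2=tx_3$ is partition regular in the additive group $\Z[t]$, by Theorem \ref{thm_bjm}. But a common greedy basis would span a nonzero finite-dimensional subspace of $\Q[t]$ invariant under multiplication by $t$.

Second, the general problem contains Rado's boundedness conjecture. This asserts that for each $d$ a bounded number of colors suffices to defeat any equation in $d$ variables which is not partition regular. It is known for $d\le3$ \cite{FK} and, as far as we know, is open in general. Enumerate as $\sum_{i\le d}a_{ji}x_i=0$, $j\in\N$, the equations with nonzero integer coefficients which are not partition regular. Let $A_i$ multiply the $j$-th coordinate of $\bigoplus_{\N}\Z$ by $a_{ji}$.

If the conjecture fails for $d$, then $\sum_iA_ix_i=0$ is partition regular, as one sees by restricting a coloring to a suitable coordinate. If the conjecture holds, color a nonzero $g$, with last nonzero coordinate $g_j$, by the sign of $g_j$ and by the colors of $|g_j|$ in colorings which defeat each subequation of the $j$-th equation. These subequations are not partition regular, by Rado's theorem, so the number of colors is bounded. Looking at the last coordinate in which some $x_i$ is nonzero shows that there is no monochromatic solution. Thus the conjecture is equivalent to the assertion that none of these equations on $\bigoplus_{\N}\Z$ is partition regular.

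\end{document}
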